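\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tm}{\tilde{m}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Almost every neutrino mass matrix from a\\[3pt]
minimally flavour violating $LLE^c$ coupling}
\vskip 20pt
{\bf Abstract}
\end{center}
\begin{quotation}
{\noindent\small
Minimal Flavour Violation for leptons can be defined by counting the flavour bases chosen by renormalisable couplings. Davidson and Palorini illustrated this definition with an R-parity violating $LLE^c$ model, which gives an inverted neutrino spectrum. We prove that, with flavour-blind soft terms, the same interaction and the same definition give every Majorana mass matrix outside an explicit set of measure zero. The number of solutions, up to a sign, is generically finite and odd, so the neutrino mass matrix fixes charged lepton flavour violation up to a discrete choice. If one soft parameter is left free there is instead a continuous family of solutions, along which $\mu\to eee$ tends to zero. We also exhibit a normally ordered solution with degenerate sleptons. It reproduces the six oscillation parameters within $1\sigma$, has no $\mu\to eee$ at tree level, and can be tested in $\tau\to\mu ee$.}
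\end{quotation}

\section{Introduction}

Minimal Flavour Violation (MFV) \cite{DGIS} has no unique extension to leptons, because the origin of neutrino masses is unknown. In the version of \cite{CGIW}, flavour change among charged leptons is governed by the light neutrino mass matrix. Davidson and Palorini \cite{DP} proposed a weaker rule: the renormalisable couplings may choose two bases in lepton doublet space, and one in the space of charged singlets. Their main result is a model that obeys this rule, with neutrino masses generated by the R-parity violating coupling $\lambda LLE^c$. It is a small perturbation of a texture with two degenerate massive neutrinos, and has inverted ordering. They conclude that its flavour violation cannot be predicted from the neutrino mass matrix.

Later work on leptonic MFV has mostly concerned the seesaw \cite{seesawMFV}, or R-parity violation built from seesaw spurions \cite{RPVMFV}. The closest to our setting is \cite{ADN}, where the R-parity violating couplings are themselves the spurions, and a rank-two mass matrix is obtained from bilinear and $LQD^c$ terms. There are many R-parity violating fits that do not impose the rule of \cite{DP} (see \cite{Barbier,fits}), and rank-two structures are studied systematically in \cite{DKN}. General parametrisations of couplings in terms of neutrino data also exist \cite{CI}. They do not decide whether the rule of \cite{DP} can be met, since it adds nonlinear equations involving both the couplings and their conjugates. To our knowledge, it has not been determined which mass matrices the rule allows in the $\lambda$ model, or how much freedom it leaves. The first question has become pressing, since the data now prefer normal ordering \cite{NuFit}.

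Here we answer both questions for all mass matrices outside a set of measure zero. Either ordering is allowed, with generic masses, angles and phases. Flavour violation is determined up to a finite ambiguity when the soft terms are flavour-blind and known, and is not determined when one complex soft parameter is unknown.

Section \ref{review} recalls the model. Section \ref{general} contains the two general theorems. In section \ref{model} we give a normally ordered example and compare its rare decay rates with the experimental bounds. A compactness lemma is proved in the Appendix.

\section{Review}
\label{review}

We add $\frac12\lambda_{ijk}L_iL_jE^c_k$ to the MSSM superpotential, and work in the charged lepton mass basis, with $1,2,3=e,\mu,\tau$. Following \cite{DP}, we trade the antisymmetric pair of indices for a single one, $\lambda_{ijk}=\sum_l\epsilon_{ijl}\tl_{kl}$. The matrix $\tl^\dagger\tl$ chooses the one new basis that is allowed in doublet space. No new basis is allowed in singlet space, so MFV means
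\begin{equation}
\tl\tl^\dagger \ \text{is diagonal.}
\label{mfv}
\end{equation}
The example of \cite{DP} also ties the eigenvalues of $\tl\tl^\dagger$ to the charged lepton masses. As its authors note, the definition does not require this, and we leave the eigenvalues free.

As in \cite{DP}, the slepton mass matrices are taken to be flavour diagonal at the superpartner scale. The lepton--slepton loop then gives the neutrino mass matrix \cite{Barbier}
\begin{equation}
m_{ij}=\sum_{k,l}\frac{\kappa_k+\kappa_l}{2}\,m_{e_k}m_{e_l}\,\lambda_{ikl}\lambda_{jlk},
\qquad
\kappa_k=\frac{X_k}{8\pi^2}\,
\frac{\ln(\tm^2_{Lk}/\tm^2_{Rk})}{\tm^2_{Lk}-\tm^2_{Rk}},
\label{loop}
\end{equation}
where $m_{e_k}X_k=m_{e_k}(A_k-\mu\tan\beta)$ is the left--right slepton mixing. We assume $\kappa_k\neq0$ and define
\begin{equation}
C_{kl}=\sqrt{\kappa_k}\,m_{e_k}\tl_{kl},
\qquad
w_{kl}=\frac{\kappa_k+\kappa_l}{2\sqrt{\kappa_k}\sqrt{\kappa_l}} .
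\label{C}
\end{equation}
Rescaling rows does not affect their orthogonality. So (\ref{mfv}) says that \emph{the rows $c_1,c_2,c_3$ of $C$ are orthogonal} in the hermitian inner product. For $(i,j,k)$ a permutation of $(1,2,3)$, and without summation, eqn (\ref{loop}) reads
\begin{equation}
\begin{aligned}
m_{kk}&=C_{ij}^2+C_{ji}^2-2w_{ij}C_{ii}C_{jj},\\
m_{ij}&=C_{kk}(w_{ik}C_{ij}+w_{jk}C_{ji})-C_{ki}C_{kj}-w_{ij}C_{ik}C_{jk}.
\end{aligned}
\label{comp}
\end{equation}

The exchange of sneutrinos of common mass $\tm$ gives the interaction \cite{GLT}
\begin{equation}
\frac{1}{\tm^2}\sum\lambda_{njk}\lambda^*_{nj'k'}\,
(\bar e_kP_Le_j)(\bar e_{j'}P_Re_{k'}).
\label{four}
\end{equation}
Put $\mathcal G=4\sqrt2\,G_F\tm^2$. When final state masses are neglected, each chirality structure contributes $|\sum_n\lambda\lambda^*|^2/\mathcal G^2$ to a three-lepton decay rate, in units of the ordinary leptonic rate.

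\section{Does Minimal Flavour Violation restrict the neutrino masses?}
\label{general}

\subsection{Flavour-blind soft terms}

Split $C$ into its symmetric and antisymmetric parts,
\begin{equation}
C_{kl}=S_{kl}+\sum_n\epsilon_{kln}a_n .
\end{equation}
This is the decomposition of structure constants used in the Bianchi classification \cite{EM}. Let $\adj S$ be the adjugate, so that $S\adj S=(\det S)\mathbf 1$, and define
\begin{equation}
F_z(C)=2\,(z\,aa^T-\adj S).
\label{F}
\end{equation}
When the $\kappa_k$ are equal, substitution shows that (\ref{comp}) is $m=F_1(C)$.

We keep $z$ arbitrary because $\lambda$ also induces bilinear R-parity violation, which is neglected in (\ref{loop}). Suppose that $\lambda$ is the only source of lepton number violation, and that $\lambda$ and ${\bf Y_e}$ are the only sources of lepton flavour structure. At lowest order in these two couplings, the singlet index of each $\lambda$ must be contracted with a conjugate Yukawa. So $m$ is a quadratic covariant of $S\sim{\bf 6}$ and $a\sim\bar{\bf 3}$ of $SU_\ell(3)$, and transforms as a $\bar{\bf 6}$. Since
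\[
{\rm Sym}^2\,{\bf 6}={\bf 15'}+\bar{\bf 6},\qquad
{\bf 6}\otimes\bar{\bf 3}={\bf 15}+{\bf 3},\qquad
{\rm Sym}^2\,\bar{\bf 3}=\bar{\bf 6},
\]
only $\adj S$ and $aa^T$ can appear. We absorb the coefficient of the first, assumed non-zero, in $\kappa$. Thus $m=F_z(C)$ includes all diagrams of this order, and the soft terms enter through two complex numbers, $\kappa$ and $z$.

The adjugate is quadratic and commutes with transposition, and the adjugate of the antisymmetric part of $C$ is $aa^T$. Hence the symmetric part of $\adj C$ is $\adj S+aa^T$, and
\begin{equation}
F_z(C)=2(1+z)\,aa^T-\adj C-(\adj C)^T .
\label{F2}
\end{equation}

This explains the ordering found in \cite{DP}, where the couplings to $E^c_1$ are negligible. If $c_1=0$, only the first column of $\adj C$ is non-zero. The $\mu\tau$ block of (\ref{F2}) then has rank at most one. But for normal ordering, with $U$ the MNS matrix,
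\begin{align*}
|m_{22}m_{33}-m_{23}^2|
&=|U_{e1}^2m_2m_3+U_{e2}^2m_1m_3+U_{e3}^2m_1m_2|\\
&\geq(2|U_{e1}|^2-1)\,m_2m_3>0,
\end{align*}
as is known from studies of vanishing minors \cite{LC}. With flavour-blind soft terms, normal ordering therefore requires $c_1\neq0$.

\subsection{Fixed soft terms}

Fix $z\neq0,-1$. For $(i,j,k)$ a permutation of $(1,2,3)$, let
\begin{equation}
\Delta_i=m_{jj}m_{kk}-\frac{1+z}{z}\,m_{jk}^2 .
\end{equation}
Let $E_i$ be the closed set of symmetric matrices for which some $\eta\in\mathbb C$ satisfies
\begin{equation}
z\eta^2=m_{jj}m_{kk}-m_{jk}^2,\qquad
m_{kk}(m_{jk}-\eta)^*+m_{jj}^*(m_{jk}+\eta)=0 .
\label{E}
\end{equation}
Let $\Omega$ be the open set of complex symmetric matrices such that
\begin{equation}
|\Delta_1|,|\Delta_2|,|\Delta_3|\ \text{are distinct},\qquad
m_{11}m_{22}m_{33}\neq0,\qquad m\notin E_1\cup E_2\cup E_3 .
\label{Omega}
\end{equation}

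\begin{theorem}
The complement of $\Omega$ has measure zero. For every $m\in\Omega$ there is a $C$ with orthogonal rows and $F_z(C)=m$. For $m$ in an open subset of $\Omega$ of full measure, the number of solutions, counted up to $C\to-C$, is finite and odd.
\label{one}
\end{theorem}

There are nine complex equations for nine unknowns. This does not guarantee a solution, because the orthogonality conditions are not holomorphic. We instead count solutions modulo two for diagonal $m$, and deform. The following lemma, proved in Appendix A, ensures that no solution escapes to infinity during the deformation.

\begin{lemma}
If a sequence of matrices $C$ with orthogonal rows has $\|C\|\to\infty$ and $F_z(C)\to m$, then $m\notin\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{one}]
\emph{Step 1: each $E_i$ has real codimension at least two.}
For $i=1$, eqn (\ref{E}) says that
\begin{equation}
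K=\frac12\begin{pmatrix}-m_{33}&m_{23}+\eta\\ m_{23}-\eta&-m_{22}\end{pmatrix}
\label{K}
\end{equation}
has orthogonal rows, and that
\begin{equation}
4\det K=(1+z)(K_{12}-K_{21})^2 .
\label{Kdet}
\end{equation}
Two orthogonal rows can be written $b_1(\cos\theta,e^{i\phi}\sin\theta)$ and $b_2(-e^{-i\phi}\sin\theta,\cos\theta)$, with $b_1,b_2\in\mathbb C$. Then (\ref{Kdet}) becomes
\[
4b_1b_2=(1+z)\sin^2\theta\,(b_1e^{i\phi}+b_2e^{-i\phi})^2 .
\]
For each $\theta,\phi$ this is a non-trivial homogeneous quadratic equation, whose solutions form at most two complex lines. So the $\mu\tau$ block of $m$, which has six real parameters, is confined to a semialgebraic set of dimension at most four. The sets $m_{ii}=0$ also have codimension two, and $|\Delta_i|^2=|\Delta_j|^2$ is a non-trivial polynomial equation. This proves the first claim.

\emph{Step 2: each connected component of $\Omega$ contains a diagonal matrix.}
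Let $O$ be the open set where the $|\Delta_i|$ are distinct. Removing a closed semialgebraic set of codimension at least two does not disconnect a component of $O$. It is therefore enough to find a diagonal point of $\Omega$ in each component of $O$.

Choose $m$ in the component such that the three numbers $\frac{1+z}{z}m_{jk}^2/\Delta_i$ are finite and not real. As $t$ decreases from 1 to 0, the functions $P_i(t)=\Delta_i+t^2\frac{1+z}{z}m_{jk}^2$ do not vanish. Put
\[
m_{jk}(t)=t\,m_{jk},\qquad m_{ii}(t)=\sqrt{P_1P_2P_3}\,/P_i ,
\]
with the square root continued from the value $m_{11}m_{22}m_{33}$ at $t=1$. The $\Delta_i$ are constant on this path, so it stays in $O$. It ends at a diagonal matrix whose entries have distinct non-zero moduli. For such a matrix the first equation of (\ref{E}) gives $\eta\neq0$, and the second would then give $|m_{jj}|=|m_{kk}|$. So the endpoint is in $\Omega$.

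\emph{Step 3: the parity is well defined.}
Let $\mathcal M$ be the set of $C$ with orthogonal rows and $F_z(C)\in\Omega$, with $C$ and $-C$ identified. If $c_i=c_j=0$, then $m_{kk}=0$, so on $\mathcal M$ at most one row vanishes. Say $c_2,c_3\neq0$. Shifting $c_1$ along $c_2$, $c_1$ along $c_3$, and $c_2$ along $c_3$ changes the three inner products independently at first order. Hence $\mathcal M$ is a manifold of real dimension 12, like $\Omega$.

By the Lemma, $F_z:\mathcal M\to\Omega$ is proper. Its regular values therefore form an open set, which has full measure by Sard's theorem. Each has finitely many preimages, and the parity of this number, the mod 2 degree, is constant on each component of $\Omega$ \cite{degree}. By Step 2, we may compute it near a diagonal $m^0\in\Omega$.

\emph{Step 4: the parity is odd.}
For diagonal $C$ the equations are $-2C_{ii}C_{jj}=m^0_{kk}$. They have exactly one solution $C^0$ in $\mathcal M$, and the $|C^0_{ii}|$ are distinct and non-zero. This solution is non-degenerate. Indeed, the linearised diagonal equations $\delta C_{ii}/C^0_{ii}+\delta C_{jj}/C^0_{jj}=0$ give $\delta C_{ii}=0$. The off-diagonal equations and orthogonality give
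\begin{equation}
C^0_{kk}(\delta C_{ij}+\delta C_{ji})=0,\qquad
\delta C_{ij}\,C^{0*}_{jj}+C^0_{ii}\,\delta C_{ji}^*=0,
\label{lin}
\end{equation}
so $\delta C_{ij}=0$ because $|C^0_{ii}|\neq|C^0_{jj}|$.

Now let $P=\diag(-1,-1,1)$. The involution $\sigma:C\mapsto PCP$ of $\mathcal M$ satisfies $F_z(PCP)=PF_z(C)P$, so it permutes the solutions for $m^0$. A fixed solution has $PCP=\pm C$. With the lower sign, the upper $2\times2$ block of $C$ vanishes, so $m^0_{33}=0$, which is excluded. With the upper sign, $C$ is block diagonal, and
\[
m^0_{11}=-2C_{22}C_{33},\qquad m^0_{22}=-2C_{11}C_{33},\qquad
0=C_{33}(C_{12}+C_{21}).
\]
Then $|C_{11}|\neq|C_{22}|$ and $C_{21}=-C_{12}$, and orthogonality forces $C_{12}=0$ as in (\ref{lin}). Thus $C^0$ is the only fixed solution.

The other solutions form a compact set. Enclose it in a relatively compact invariant open set $W$ whose closure contains no fixed point of $\sigma$. The map $F_z-m^0$ has no zero on $\partial W$, so all sufficiently small perturbations of it that are transverse to zero have the same number of zeros in $W$, modulo two. It also defines a section of the vector bundle $(W\times{\rm Sym}^2\mathbb C^3)/\sigma$ over $W/\sigma$. Perturb this section to a transverse one and lift it to $W$. The zeros of the lift come in pairs.

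So a regular value near $m^0$ has an even number of preimages in $W$ and one near $C^0$. By properness it has no others. The degree is therefore odd, and every regular value in $\Omega$ is attained. The image of a proper map is closed, so all of $\Omega$ is attained.
\end{proof}

For given flavour-blind soft terms, a generic neutrino mass matrix thus fixes all nine $\lambda_{ijk}$, and every rate they induce, up to a finite choice. In this sense the model is as predictive as the definition of \cite{CGIW}, although its flavour violation is a different function of $m$.

\subsection{One adjustable soft parameter}

Theorem \ref{one} does not say that the solutions respect the bounds on rare decays. The most dangerous is $\mu\to eee$, since by (\ref{C}) the couplings to $E_1^c$ are enhanced by $1/m_e$. The two amplitudes in (\ref{four}) are
\[
\sum_n\lambda_{n21}\lambda^*_{n11}=-\tl_{11}\tl_{12}^*,\qquad
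\sum_n\lambda_{n11}\lambda^*_{n12}
=\tl_{12}\tl_{22}^*+\tl_{13}\tl_{23}^*=-\tl_{11}\tl_{21}^* ,
\]
where the last step uses (\ref{mfv}). So MFV makes both proportional to one coupling, and at tree level
\begin{equation}
BR(\mu\to eee)=|\lambda_{231}|^2\,
\frac{|\lambda_{311}|^2+|\lambda_{232}|^2}{\mathcal G^2}.
\label{meee}
\end{equation}

We now show that $\lambda_{231}$ can be made small at fixed $m$. Keep $\kappa_1=\kappa_2=\kappa$ fixed, write $w=w_{13}=w_{23}$, and consider two cases:
\begin{itemize}
\item[A:] the soft terms are flavour-blind ($w=1$), and $z$ is free;
\item[B:] the mass matrix is (\ref{loop}), as in \cite{DP} ($z=1$), and the stau parameter $\kappa_3$ is free, so $w$ is an arbitrary complex number.
\end{itemize}
In both cases $m$ is given by (\ref{comp}) plus $2(z-1)aa^T$.

\begin{theorem}
Let $m$ be any complex symmetric matrix with $m_{33}\neq0$ and $m_{22}m_{13}^2\neq m_{11}m_{23}^2$. In either case, for all but finitely many phases $e^{i\chi}$ and all sufficiently small $\varepsilon>0$, there are a value of the free parameter and a coupling satisfying (\ref{mfv}) which give exactly $m$, with
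\[
\lambda_{231}=\varepsilon e^{i\chi}\lambda_{311}.
\]
As $\varepsilon\to0$, the quantities $z$, $w$, $\lambda_{311}$ and $\lambda_{232}$ have finite non-zero limits.
\label{two}
\end{theorem}

\begin{proof}
Write
\begin{equation}
C=\begin{pmatrix}
\varepsilon se^{i\chi}&s&y_1\\
-s+\varepsilon h&\varepsilon sq&y_2\\
x_1&x_2&T\end{pmatrix},
\quad T=\frac{\zeta}{2\varepsilon ws},\quad
y_i=-\frac{C_{i1}x_1^*+C_{i2}x_2^*}{T^*}.
\label{ansatz}
\end{equation}
The $y_i$ are $O(\varepsilon)$, and make $c_1$ and $c_2$ orthogonal to $c_3$. The unknowns are $s,x_1,x_2,q,h,\zeta$ and the free parameter. The equations are the six entries of $m$, and $c_1\cdot c_2^*/\varepsilon=0$. For $s,\zeta,w\neq0$ they extend smoothly to $\varepsilon=0$, where they read
\begin{gather*}
q=e^{-i\chi},\qquad m_{33}=2zs^2,\\
m_{23}=(w+z-1)sx_1,\qquad m_{13}=-(w+z-1)sx_2,\\
m_{22}=\tfrac{1+z}{2}x_1^2-\zeta e^{i\chi},\qquad
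m_{11}=\tfrac{1+z}{2}x_2^2-\zeta q,\qquad
m_{12}=\frac{\zeta h}{2s}-\tfrac{1+z}{2}x_1x_2 .
\end{gather*}
Use the first four to eliminate $q,s,x_1,x_2$. The next two become
\[
m_{22}=\rho\,\frac{m_{23}^2}{m_{33}}-\zeta e^{i\chi},\qquad
m_{11}=\rho\,\frac{m_{13}^2}{m_{33}}-\zeta e^{-i\chi},
\]
where $\rho=1+1/z$ in case A and $\rho=2/w^2$ in case B. These are linear in $\rho$ and $\zeta$, with solution
\begin{equation}
\rho=m_{33}\,\frac{m_{22}-e^{2i\chi}m_{11}}{m_{23}^2-e^{2i\chi}m_{13}^2},
\qquad
\zeta=e^{i\chi}\,\frac{m_{22}m_{13}^2-m_{11}m_{23}^2}{m_{23}^2-e^{2i\chi}m_{13}^2}.
\label{rho}
\end{equation}
By hypothesis, $\rho$ is a non-constant M\"obius function of $e^{2i\chi}$. Discard the finitely many phases for which it is $0$, $1$ or $\infty$. Then $\zeta\neq0$, the free parameter is a locally invertible function of $\rho$, and the last equation fixes $h$. Each of these eliminations has an invertible derivative, so the Jacobian of the whole system is invertible at $\varepsilon=0$. The implicit function theorem gives the solution for small $\varepsilon$.
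\end{proof}

Take $\kappa=X/(8\pi^2\tm^2)$. For small $\varepsilon$, and neglecting $m_e^2/m_\mu^2$, eqn (\ref{meee}) gives
\begin{equation}
BR(\mu\to eee)\simeq
\left|\frac{\pi^2\varepsilon\,m_{33}}{\sqrt2\,G_FzXm_e^2}\right|^2
\simeq1.6\times10^{-8}\,\varepsilon^2
\left|\frac{m_{33}}{28\ {\rm meV}}\,\frac{500\ {\rm TeV}}{zX}\right|^2 .
\end{equation}
The rate varies continuously at fixed $m$, and tends to zero with $\varepsilon$. This extends the conclusion of \cite{DP} from one texture to almost every mass matrix.

The suppression has a price. The coupling $\lambda_{123}$ grows as $1/(\varepsilon m_\tau)$, so perturbativity eventually limits $\varepsilon$. The entry $m_{12}$ involves a cancellation of relative order $\varepsilon$ between $C_{12}$ and $C_{21}$. Also, eqn (\ref{rho}) generally asks for a complex soft parameter, on which we have not imposed vacuum stability or electric dipole bounds. The next example needs neither the cancellation nor the phase.

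\section{A $\lambda$ model with normal ordering}
\label{model}

We return to the mass formula (\ref{loop}), with exactly degenerate sleptons. Guided by (\ref{meee}), we set $\lambda_{231}=0$. A real solution of (\ref{mfv}) is then a diagonal matrix times a product of two rotations. The data are reproduced with both angles equal to $30^\circ$:
\begin{equation}
C=\frac14\begin{pmatrix}d_1&&\\&d_2&\\&&d_3\end{pmatrix}
\begin{pmatrix}
0&-2&2\sqrt3\\
2\sqrt3&-\sqrt3&-1\\
-2&-3&-\sqrt3
\end{pmatrix}.
\label{example}
\end{equation}
The rows are orthogonal for all $d_k$, and (\ref{comp}) gives
\begin{align*}
m_{11}&=\tfrac1{16}(3d_3-d_2)^2, & m_{23}&=\tfrac{\sqrt3}{4}(d_1^2+d_2d_3),\\
m_{22}&=\tfrac14(3d_1^2+d_3^2), & m_{13}&=\tfrac18(d_2+d_3)(\sqrt3d_2-3d_1),\\
m_{33}&=\tfrac14(d_1^2+3d_2^2), & m_{12}&=\tfrac18(d_2+d_3)(\sqrt3d_1-3d_3).
\end{align*}
With $(d_1,d_2,d_3)=(5.64,\,5.10,\,3.65)\ {\rm meV}^{1/2}$,
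\begin{equation}
m=\begin{pmatrix}
2.139&-1.292&-8.845\\
-1.292&27.188&21.834\\
-8.845&21.834&27.460
\end{pmatrix}{\rm meV}.
\end{equation}
The characteristic polynomial is $p(x)=x^3-56.787x^2+306.82x+1096.5$, with roots $x_n=-2.432,\ 8.973,\ 50.246$. The mixing follows from $|U_{in}|^2=p_i(x_n)/p'(x_n)$, where $p_i$ is the characteristic polynomial of $m$ with row and column $i$ deleted. This gives
\[
|U_{e2}|^2=0.2974,\quad |U_{e3}|^2=0.02238,\quad
|U_{\mu3}|^2=0.4682,\quad |U_{\mu1}|^2=0.0972 .
\]
The last value selects $\delta_{CP}=180^\circ$ rather than $0$.

Table \ref{osc} shows that all six oscillation parameters are within $1\sigma$ of the global fit. Five real parameters were chosen for this purpose, so the agreement demonstrates viability and is not a prediction. The sum of the neutrino masses is $0.062$ eV, and the effective mass for neutrinoless double beta decay is $2.1$ meV.

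\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
&{\bf Model}&{\bf Global fit}\\
\hline\hline
$\sin^2\theta_{12}$&0.304&$0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$&0.0224&$0.02240^{+0.00052}_{-0.00057}$\\
$\sin^2\theta_{23}$&0.479&$0.480^{+0.076}_{-0.015}$\\
$\delta_{CP}$ (degrees)&180&$207^{+24}_{-38}$\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$&7.46&$7.451^{+0.071}_{-0.069}$\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$&2.519&$2.514\pm0.015$\\
\hline
\end{tabular}
\caption{Oscillation parameters from eqn (\ref{example}), and the normal ordering fit of \cite{NuFit} (ATM-IC23 variant).}
\label{osc}
\end{table}

To obtain the couplings, take $\tm=5$ TeV and $X=500$ TeV, for instance from $|\mu|=10$ TeV and $\tan\beta=50$. This is below the approximate limit $X\lesssim150\,\tm$ suggested by the stau metastability fit of \cite{HS}. Then
\begin{equation}
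\begin{aligned}
(\lambda_{231},\lambda_{311},\lambda_{121})&=(0,\ -0.35,\ 0.60),\\
(\lambda_{232},\lambda_{312},\lambda_{122})&=(2.6,\ -1.3,\ -0.76)\times10^{-3},\\
(\lambda_{233},\lambda_{313},\lambda_{123})&=-(6.5,\ 9.7,\ 5.6)\times10^{-5},
\end{aligned}
\end{equation}
and $\mathcal G=1650$. These satisfy the charged current universality bounds collected in \cite{Barbier}. The largest such effect is a relative shift $|\lambda_{121}|^2/\mathcal G\simeq2\times10^{-4}$ in the muon decay constant.

The three-body rates in Table \ref{lfv} follow from (\ref{four}). For radiative decays we use the one-loop estimate of \cite{GLT}, which for degenerate sleptons is about $10^{-4}\,|(\tl^\dagger\tl)_{ij}|^2/\mathcal G^2$ in units of the leptonic rate. The dipole of the opposite chirality is proportional to $(\tl\tl^\dagger)_{ij}$, and vanishes by MFV.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
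\begin{tabular}{|l|c|c|}
\hline
&{\bf Model}&{\bf Bound (90\% CL)}\\
\hline\hline
$\mu^-\to e^-e^+e^-$&0&$1.0\times10^{-12}$\\
$\mu^-\to e^-\gamma$&$\sim4\times10^{-22}$&$1.5\times10^{-13}$\\
$\tau^-\to\mu^-e^+e^-$&$2.8\times10^{-9}$&$1.6\times10^{-8}$\\
$\tau^-\to\mu^-\gamma$&$\sim3\times10^{-13}$&$4.2\times10^{-8}$\\
$\tau^-\to e^+\mu^-\mu^-$&$4\times10^{-14}$&$1.3\times10^{-8}$\\
$\tau^-\to e^-\mu^+\mu^-$&$4\times10^{-15}$&$2.4\times10^{-8}$\\
$\tau^-\to e^-e^+e^-$&0&$2.5\times10^{-8}$\\
$\tau^-\to\mu^+e^-e^-$&0&$1.5\times10^{-8}$\\
\hline
\end{tabular}
\caption{Branching ratios for $X=500$ TeV, and the limits of \cite{mubounds,taubounds}. Three-body rates are at tree level. All entries scale as $X^{-2}$, and do not depend on $\tm$ at fixed $X$.}
\label{lfv}
\end{table}

The two large couplings conserve electron number, which is why $\mu\to e$ transitions are so small. A sneutrino mass splitting would spoil the cancellation used in (\ref{meee}). But each of the two cancelling terms alone gives $BR(\mu\to eee)\simeq8\times10^{-14}$, so the model does not rely on it. The characteristic signal is $\tau\to\mu ee$, about four orders of magnitude above $\tau\to\mu\gamma$. Its present limit already requires $X\gtrsim200$ TeV.

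\section{Summary}

The rule that new couplings choose no new basis for the charged singlets excludes at most a set of measure zero of neutrino mass matrices in the $\lambda$ model. Its real effect is to fix the couplings. With known flavour-blind soft terms, a generic mass matrix has a finite, odd number of solutions up to sign. With one adjustable complex soft parameter it has a continuum, and the $\mu\to eee$ rate is no longer determined. Normal ordering, which is out of reach for degenerate sleptons when the couplings to $E_1^c$ are neglected, is obtained from the real matrix (\ref{example}).

These statements concern the mass matrix at lowest order in $\lambda$ and ${\bf Y_e}$, with (\ref{mfv}) and the flavour structure of the sleptons imposed at the superpartner scale. The example, like that of \cite{DP}, also neglects bilinear R-parity violation. We have not determined when the solution of Theorem \ref{one} is unique, or which matrices outside $\Omega$ are attained.

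\section*{Appendix A}

Here we prove the Lemma. Write $R=\|C\|\to\infty$ and $F=F_z(C)\to m$, and put
\begin{equation}
N=\adj S=z\,aa^T-F/2 .
\label{N}
\end{equation}
We pass to subsequences freely, and relabel flavours when convenient, since $F_z$ is covariant and $\Omega$ invariant under permutations. In particular $C/R\to\hat C\neq0$, where $\hat C$ has orthogonal rows and $F_z(\hat C)=0$. Two observations will be needed.

First, suppose $|a|/R\to0$. Then $\hat C$ is symmetric with $\adj\hat C=0$, so it has rank one. Its rows are orthogonal, so only one is non-zero, and by symmetry $\hat C$ has a single non-zero entry, on the diagonal. We may then assume that
\begin{equation}
T\equiv C_{33}\ \text{is of order }R,\quad\text{and all other entries are }o(R).
\label{T}
\end{equation}

Second, suppose $|a|\to\infty$. Since $aa^T$ has rank one, (\ref{N}) gives $(\det S)^2=\det N=O(|a|^2)$. Multiplying (\ref{N}) by $S$ gives $z(Sa)a^T=(\det S)\mathbf 1+SF/2=O(R)$, so $|Sa|=O(R/|a|)$. But $(Sa)^T=a^TC=\sum_ka_kc_k$, and the $c_k$ are orthogonal. Therefore
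\begin{equation}
\det S=O(|a|),\qquad |a_k|\,|c_k|=O(R/|a|)\quad(k=1,2,3).
\label{key}
\end{equation}

There are three cases.

\medskip\noindent
\emph{(i) $a$ is bounded.} Then (\ref{T}) holds. Let $x=(C_{31},C_{32})$ and $y=(C_{13},C_{23})$. Orthogonality to $c_3$ gives
\begin{equation}
y_iT^*=-C_{i1}x_1^*-C_{i2}x_2^*\qquad(i=1,2),
\label{y}
\end{equation}
so $|y|\leq o(1)|x|$. Since $x-y$ is bounded, so are $x$ and $y$. The entries
\[
N_{11}=C_{22}T-S_{23}^2,\quad N_{22}=C_{11}T-S_{13}^2,\quad
N_{12}=S_{13}S_{23}-S_{12}T
\]
are bounded, so $C_{11},C_{22},S_{12}=O(1/R)$. Hence $C_{12}$ and $C_{21}$ are bounded, and $y=O(1/R)$ by (\ref{y}).

Let $TC_{11}\to p$, $TC_{22}\to q$ and $C_{12}\to s$, so that $C_{21}\to-s$, and let $x$ denote also its own limit. Then (\ref{F}) gives
\begin{gather*}
m_{33}=2zs^2,\qquad m_{23}=zsx_1,\qquad m_{13}=-zsx_2,\\
m_{22}=\tfrac{1+z}{2}x_1^2-2p,\qquad m_{11}=\tfrac{1+z}{2}x_2^2-2q .
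\end{gather*}
Thus $\Delta_1=-4zps^2$ and $\Delta_2=-4zqs^2$. Orthogonality of $c_1$ and $c_2$ reads $C_{11}C_{21}^*+C_{12}C_{22}^*=O(1/R^2)$. Multiplying by $|T|$ and comparing moduli gives $|ps|=|qs|$. So $|\Delta_1|=|\Delta_2|$.

\medskip\noindent
\emph{(ii) $|a|\to\infty$ and $|a|/R\to0$.} Both (\ref{T}) and (\ref{key}) hold, so $a_3=O(1/|a|)$. By (\ref{N}), $N_{31}$ and $N_{32}$ are then bounded. The 33 entry of $NS=(\det S)\mathbf 1$ gives
\[
N_{33}T=\det S-N_{31}S_{13}-N_{32}S_{23}=o(R).
\]
So $N_{33}\to0$, and $m_{33}=\lim2(za_3^2-N_{33})=0$.

\medskip\noindent
\emph{(iii) $a/R\to\hat a\neq0$.} Say $\hat a_1\neq0$. Then (\ref{key}) gives $c_1=O(1/R)$. Since $z\neq-1$, eqn (\ref{F2}) applied to $\hat C$ gives $\adj\hat C\neq0$, so $\hat C$ has rank at least two. Hence $|c_2|$ and $|c_3|$ are both of order $R$, and (\ref{key}) gives $a_2,a_3=O(1/R)$. The first row and the first column of $C$ are therefore $O(1/R)$, and we may define
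\[
K=\lim\ C_{11}\begin{pmatrix}C_{22}&C_{23}\\C_{32}&C_{33}\end{pmatrix}.
\]
Its rows are orthogonal, because $c_2\cdot c_3^*=0$ and $C_{21},C_{31}\to0$. From (\ref{F}),
\[
m_{33}=-2K_{11},\qquad m_{22}=-2K_{22},\qquad m_{23}=K_{12}+K_{21},
\]
so $K$ has the form (\ref{K}). Finally, by (\ref{F2}),
\[
2F_{11}=(1+z)(C_{23}-C_{32})^2-4(C_{22}C_{33}-C_{23}C_{32}).
\]
The left side is bounded, so multiplying by $C_{11}^2\to0$ gives (\ref{Kdet}). Thus $m\in E_1$.

\medskip\noindent
In each case one of the conditions (\ref{Omega}) fails, which proves the Lemma. \hfill$\square$

\end{document}
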